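\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bfk}{\mathbf k}
\newcommand{\calO}{\mathcal O}
\newcommand{\scB}{\mathscr B}
\newcommand{\scC}{\mathscr C}
\newcommand{\scS}{\mathscr S}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tW}{\widetilde W}

\begin{document}
\title{A reflection tower for the symplectic and odd orthogonal Pfaffian formulas in algebraic cobordism}
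\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Hudson--Matsumura formulas for degeneracy loci classes in the algebraic cobordism of symplectic and odd orthogonal Grassmann bundles. The flag bundle is replaced by a larger tower of projective bundles, in which all the conditions defining a locus can be imposed at once.
\end{abstract}

\section{Introduction}

A \emph{degeneracy locus} is the set of points at which a morphism of vector bundles drops rank, or at which two subbundles meet in more than the generic dimension. Under suitable genericity assumptions, its class in the Chow ring is a universal polynomial in Chern classes. This polynomial is a determinant in the setting of Giambelli, Thom and Porteous, while Pfaffians appear in the presence of a symmetric or skewsymmetric form. The basic examples of the second kind are the Schubert varieties of isotropic Grassmann bundles, which are labelled by $k$-strict partitions.

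For maximal isotropic subspaces the Pfaffian formula was found by Pragacz \cite{Pr} and extended to bundles by Kazarian \cite{Kaz}. The non-maximal case was settled by Buch--Kresch--Tamvakis \cite{BKT} and, for symplectic bundles, by Ikeda--Matsumura \cite{IM}. Anderson--Fulton \cite{AF} later treated all classical types geometrically. These formulas were lifted to $K$-theory by Hudson--Ikeda--Matsumura--Naruse \cite{HIMN} and Anderson \cite{And}. Finally, Hudson--Matsumura \cite{HM} lifted them to the algebraic cobordism $\Omega^*$ of Levine--Morel \cite{LM}, and hence to every oriented cohomology theory. Our purpose is to give a simpler proof of this last result.

To state it, let $E\to X$ be a symplectic bundle of rank $2n$ or an orthogonal bundle of rank $2n+1$, with a reference flag $F^\bullet$. Let $\SG^k(E)$, respectively $\OG^k(E)$, be the bundle of isotropic subspaces of dimension $n-k$, and let $U$ be its tautological bundle. A $k$-strict partition $\lambda$ of length $r$ has a characteristic index $\chi_1>\dots>\chi_r$ (Section \ref{secpart}). The flags $D_1\subset\dots\subset D_r\subset U$ with $D_j\subset F^{\chi_j}$ form a possibly singular birational model $Y^C_\lambda$, respectively $Y^B_\lambda$, of the Schubert variety. Its class is expressed through the relative Segre classes $\scC^{(\ell)}_m=\scS_m(U^\vee-(E/F^\ell)^\vee)$ and their orthogonal variants $\scB_m^{(\ell)}$ (Definitions \ref{defSegre} and \ref{defB}).

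\medskip
\noindent{\bf Main Theorem} (Hudson--Matsumura; Theorems \ref{thmC} and \ref{thmB}). {\it
Let $A^*$ be an oriented cohomology theory with formal group law $F$ and formal inverse $u\mapsto\bar u$, and write $F(u,\bar v)=(u-v)P(u,v)$. For $\lambda\in\SP^k(n)$ of length $r$, put $C(\lambda)=\{(i,j)\mid 1\le i<j\le r,\ \chi_i+\chi_j\ge0\}$ and expand
\begin{equation}\label{eqH}
H_\lambda:=\frac{\prod_{1\le i<j\le r}(1-t_i/t_j)P(t_j,t_i)}{\prod_{(i,j)\in C(\lambda)}(1-\bar t_i/t_j)P(t_j,\bar t_i)}
=\sum_{s\in\ZZ^r}c^\lambda_s\,t_1^{s_1}\cdots t_r^{s_r}.
\end{equation}
Then
\begin{align*}
[Y^C_\lambda\to\SG^k(E)]_A&=\sum_{s\in\ZZ^r}c^\lambda_s\,\scC^{(\chi_1)}_{\lambda_1+s_1}\cdots\scC^{(\chi_r)}_{\lambda_r+s_r}
&&\text{in }A^*(\SG^k(E)),\\
[Y^B_\lambda\to\OG^k(E)]_A&=\sum_{s\in\ZZ^r}c^\lambda_s\,\scB^{(\chi_1)}_{\lambda_1+s_1}\cdots\scB^{(\chi_r)}_{\lambda_r+s_r}
&&\text{in }A^*(\OG^k(E))[1/2].
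\end{align*}
}

The proofs in \cite{AF,HIMN,And,HM} follow Kazarian in imposing the conditions $D_j\subset F^{\chi_j}$ one at a time. The $j$-th condition is the vanishing of a section of a bundle which exists only on the locus where the earlier conditions hold. One is thus led to a chain of possibly singular varieties. In \cite{HM} the class is carried down this chain by Segre operators of virtual bundles in Borel--Moore homology, with a substitution homomorphism for each stage.

We dispense with the chain. The flag bundle of $U$ is built by repeatedly choosing a line $L\subset V$ and replacing $V$ by $V/L$. We use instead the rule
\[
V\ \longmapsto\ V/L\oplus L^\vee ,
\]
which inverts one Chern root, and call the resulting smooth variety $W$ the \emph{reflection tower}. After pulling back to an affine bundle over $W$, its tautological lines $L_1,\dots,L_r$ become isotropic lines of $E$, and the flag bundle becomes the locus where they are pairwise orthogonal. For $(i,j)\in C(\lambda)$, orthogonality already follows from $L_i\subset F^{\chi_i}$ and $L_j\subset F^{\chi_j}$. The remaining conditions meet properly, so that
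\[
[Y_\lambda\to W]=\prod_{j=1}^r\,[L_j\subset F^{\chi_j}]\ \cdot\prod_{i<j,\ (i,j)\notin C(\lambda)}[L_i\perp L_j].
\]
The theorem is the pushforward of this product. The tower contributes the factor $\prod_{i<j}F(t_j,\bar t_i)/F(t_j,t_i)$, which for the additive law is Schur's Pfaffian, and the orthogonality conditions cancel the denominators outside $C(\lambda)$. The computation takes place on smooth varieties. The two types differ in the class of the single condition $L\subset F^\ell$, and this explains why the orthogonal formula is obtained by writing $\scB$ for $\scC$.

To our knowledge the tower and this product formula are new. The other ingredients have precedents. The pushforward along a projective bundle is Quillen's formula \cite{Qu} (see \cite{Vi} for the algebraic setting), and our proof of it condenses an argument of \cite{HM1}. Iterating such formulas by extracting coefficients is the method of \cite{Kaz,DP,NN}. The separation of a product formula from a pushforward is emphasised in \cite{AF}. The product over the pairs outside $C(\lambda)$ underlies the Pfaffian sums of \cite{IM}, and it occurs as a product of orthogonality conditions in Darondeau's Gysin formula \cite{Dar}. The dimension of $Y_\lambda$ is known \cite{HIMN,Dar}, as are the classes in a quadric bundle \cite{HM}. We prove both, the former by a device of Conca--Welker \cite{CW}, so that no result of \cite{HM}, \cite{HM1} or \cite{HIMN} is assumed.

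Section 2 contains the background on cobordism and Quillen's formula. In Section 3 we construct the tower and prove the symplectic formula. In Section 4 we compute the classes in a quadric bundle and deduce the odd orthogonal formula.

\paragraph*{Notations and conventions:} The ground field $\bfk$ has characteristic $0$. The base $X$ is a smooth variety, and smooth varieties are assumed quasi-projective. We write $\PP(V)$ for the bundle of lines in $V$ and omit pullbacks of bundles and classes from the notation. The coefficient of a monomial $m$ in a series $f$ is denoted by $[m]f$. We fix integers $0\le k<n$.

\section{Preliminaries}

\subsection{Algebraic cobordism}

We use the following foundational facts from \cite{LM}. On smooth varieties $\Omega^*$ is an oriented cohomology theory. In particular it has Chern classes and satisfies the projection and projective bundle formulas, and pullback to a torsor under a vector bundle is an isomorphism. For line bundles one has $c_1(L\otimes M)=F(c_1(L),c_1(M))$, and we abbreviate
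\[
u+_Fv:=F(u,v),\qquad u-_Fv:=F(u,\bar v)=(u-v)P(u,v).
\]
Since $\Omega^m(S)=0$ for $m>\dim S$, classes of positive degree are nilpotent and can be substituted into power series.

The theory extends to an oriented Borel--Moore homology theory $\Omega_*$, and $\Omega_*(Z)$ is generated by the classes of projective morphisms from smooth varieties to $Z$. An l.c.i.\ scheme $Z$ has a fundamental class $1_Z$, compatible with l.c.i.\ pullbacks and external products. If $Z\to S$ is projective and $S$ is smooth, the pushforward of $1_Z$ is denoted by $[Z\to S]\in\Omega^*(S)$. If $Z\subset S$ is the zero scheme of a section of a bundle $V$ and has pure codimension $\rk V$, then $[Z\to S]=c_{\rk V}(V)$ \cite[Lemma 6.6.7]{LM}. More generally, classes multiply in proper intersections.

\begin{lem}\label{lemproper}
Let $f_a:S\to S_a$ be finitely many morphisms of smooth varieties, and let $Z_a\subset S_a$ be regularly embedded closed subschemes of codimension $d_a$. If the scheme $Z=\bigcap_af_a^{-1}(Z_a)$ has pure codimension $\sum_ad_a$, then it is regularly embedded and
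\[
[Z\to S]=\prod_af_a^*[Z_a\to S_a].
\]
\end{lem}
\begin{proof}
As $S$ is Cohen--Macaulay, local equations of the $Z_a$ pull back to a regular sequence. Hence the l.c.i.\ morphism $(f_a):S\to\prod S_a$ is Tor-independent of $\prod Z_a\to\prod S_a$. The formula is the base change axiom \cite[Definition 5.1.3]{LM} for this square, applied to the external product of the classes $1_{Z_a}$.
\end{proof}

Every oriented cohomology theory $A^*$ receives a unique morphism of theories from $\Omega^*$ \cite[Theorem 1.2.6]{LM}, and $[Z\to S]_A$ is the image of $[Z\to S]$. This morphism respects Chern classes, formal group laws and the classes $[\PP^i]$. It is therefore enough to prove the Main Theorem for $\Omega^*$.

\subsection{Segre classes}

For a vector bundle $V$ with Chern roots $v_a$ on a smooth variety $S$, set
\[
e(V;t):=\prod_a(t+_Fv_a)\in\Omega^*(S)[[t]],\qquad \omega(t):=\sum_{i\ge0}[\PP^i]\,t^i .
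\]
The series $e(V;t)$ is multiplicative in exact sequences, and $e(V;c_1(L))$ is the top Chern class of $L\otimes V$. It is congruent to $t^{\rk V}$ modulo the nilpotent ideal generated by the $c_i(V)$ with $i>0$. Hence it is invertible in the ring of Laurent series $\Omega^*(S)((t))$.

\begin{defn}\label{defSegre}
The \emph{relative Segre classes} of two bundles $V$ and $M$ are given by
\[
\sum_{m\in\ZZ}\scS_m(V^\vee-M^\vee)\,t^{-m}=t^{\rk V-\rk M}\,\frac{\omega(t)\,e(M;t)}{e(V;t)}.
\]
\end{defn}

\begin{rem}
This is the definition of \cite{HM}, written in the variable $t=u^{-1}$. Indeed, the series $\mathscr P(u)$ used there is $\omega(t)$, and if $x_a=\bar v_a$ are the roots of $V^\vee$, then the product denoted there by $c(V^\vee;-u)\,w(V^\vee;u)$ is $\prod_a(1-x_a/t)P(t,x_a)=t^{-\rk V}e(V;t)$.
\end{rem}

\begin{lem}[Quillen's formula]\label{lemQ}
Let $\pi:\PP(V)\to S$ be the projection and $\tau=c_1(\calO(1))$. For every $f\in\Omega^*(S)[[t]]$,
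\[
\pi_*f(\tau)=[t^{-1}]\,\frac{\omega(t)f(t)}{e(V;t)}.
\]
\end{lem}
\begin{proof}
Choose $\nu\ge1$ such that $g(t)=t^\nu f(t)/e(V;t)$ is a power series. In $\PP(V\oplus\calO^\nu)$, the subvarieties $\PP(V)$ and $\PP(\calO^\nu)=S\times\PP^{\nu-1}$ are the zero schemes of $\calO(-1)\to\calO^\nu$ and $\calO(-1)\to V$. Their classes are thus $\tau^\nu$ and $e(V;\tau)$. Push the identity $\tau^\nu f(\tau)=e(V;\tau)g(\tau)$ forward to $S$. The left side gives $\pi_*f(\tau)$. The right side gives the pushforward of $g(\tau)$ from $S\times\PP^{\nu-1}$. This is $[t^{\nu-1}]\,\omega(t)g(t)$, because there $\tau^i$ is the class of $S\times\PP^{\nu-1-i}$.
\end{proof}

Series in several variables over a ring $R$ are taken in the iterated Laurent series ring $R((t_r))\cdots((t_1))$. Thus for $i<j$ the inverse of $t_j+_Ft_i$ is expanded in nonnegative powers of $t_i$. This ring contains the ring of Laurent series used in \cite{HM}, so \eqref{eqH} has the same coefficients here as there.

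\section{Symplectic degeneracy loci}

\subsection{$k$-strict partitions and characteristic indices}\label{secpart}

A partition is \emph{$k$-strict} if no part greater than $k$ is repeated. Let $\SP^k(n)$ consist of those with at most $n-k$ parts, each at most $n+k$. They correspond bijectively to the signed permutations $w$ of $1,\dots,n$ with
\[
0<w(1)<\dots<w(k),\qquad w(k+1)<\dots<w(n).
\]
Writing $w_j:=w(k+j)$, the partition $\lambda$ and its \emph{characteristic index} $\chi$ are
\[
(\lambda_j,\chi_j)=\begin{cases}
(k-w_j,\ -w_j-1)&\text{if }w_j<0,\\
\big(\#\{a\le k\mid w(a)>w_j\},\ -w_j\big)&\text{if }w_j>0.
\end{cases}
\]
From now on $\lambda\in\SP^k(n)$ is fixed and has length $r$. The pairs $1\le i<j\le r$ fall into two sets,
\[
C(\lambda)=\{\chi_i+\chi_j\ge0\}=\{w_i+w_j<0\},\qquad N(\lambda):=\{w_i+w_j>0\}.
\]
With $\gamma_j:=\#\{i\mid(i,j)\in C(\lambda)\}$ one has
\begin{equation}\label{eqlambda}
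\lambda_j=k+\chi_j+j-\gamma_j .
\end{equation}
If $w_j<0$, this holds because $\gamma_j=j-1$. If $w_j>0$, count the $w_j-1$ entries of $w$ of absolute value less than $w_j$. There are $k-\lambda_j$ among the first $k$ entries, $j-1-\gamma_j$ among $w_1,\dots,w_{j-1}$, and no others.

\subsection{Degeneracy loci}\label{secloci}

Let $E\to X$ be a symplectic bundle of rank $2n$ with a flag of subbundles
\[
0=F^n\subset\dots\subset F^0\subset\dots\subset F^{-n}=E,\qquad \rk F^\ell=n-\ell,\quad (F^\ell)^\perp=F^{-\ell}.
\]
Put $G=\SG^k(E)$. Let $\Fl_r(U)\to G$ be the bundle of flags $D_1\subset\dots\subset D_r\subset U$ with $\rk D_j=j$, and set $D_0=0$.

\begin{defn}
Let $Y^C_\lambda\subset\Fl_r(U)$ be the closed subscheme on which $D_j\subset F^{\chi_j}$ for all $j$. Its image in $G$ is the degeneracy locus defined by $\dim(U\cap F^{\chi_j})\ge j$. We shall see that $Y^C_\lambda$ is reduced and l.c.i., and we set $\kappa^C_\lambda:=[Y^C_\lambda\to G]$.
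\end{defn}

By \eqref{eqlambda}, the codimension in the next lemma amounts to the known equality $\dim Y^C_\lambda=\dim G-|\lambda|$. A reader who grants this can pass directly to Section \ref{sectower}. For the proof we use a standard criterion \cite[Proposition 2.4]{CW}: if, for some weights on the variables, the lowest weight parts of some homogeneous polynomials are nonzero multiples of squarefree, pairwise coprime, nonconstant monomials, then these polynomials form a regular sequence and generate a radical ideal.

\begin{lem}\label{lemdimC}
The scheme $Y^C_\lambda$ is reduced, of pure codimension $\sum_j(n+\chi_j)-|C(\lambda)|$ in $\Fl_r(U)$.
\end{lem}
\begin{proof}
The data are locally trivial over $X$, so we may assume that $X$ is a point. Choose a symplectic basis $b_{\pm1},\dots,b_{\pm n}$, with $b_p$ paired with $b_{-p}$, such that $F^{\chi_j}$ is spanned by the $b_p$ with $p\le w_j$. Let $Z\subset\prod_jF^{\chi_j}$ be the scheme of tuples of pairwise orthogonal vectors $v_j=\sum_{p\le w_j}x_{j,p}b_p$. Its equations are
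\begin{equation}\label{eqfij}
\langle v_i,v_j\rangle=\sum_{-w_i\le p\le w_j}\pm\,x_{i,-p}\,x_{j,p}=0,\qquad(i,j)\in N(\lambda).
\end{equation}
Put $\rho_j=\#\{a\le n\mid w(a)\le w_j\}$ and
\[
m_{ij}:=x_{i,-p}\,x_{j,p}\quad\text{with }p=\rho_j-\rho_i+1 .
\]
Here $p$ counts the entries of $w$ in $[w_i,w_j]$. They have distinct absolute values, all at most $w_j$, and if $w_i<0$ they include every entry of absolute value at most $-w_i$. Hence $-w_i\le p\le w_j$, and $m_{ij}$ occurs in \eqref{eqfij}. Either variable of $m_{ij}$ determines $(i,j)$, so these squarefree monomials are pairwise coprime.

For every $p>0$ give $x_{j,\pm p}$ the weight $(p-1\mp2\rho_j)^2$. Then $x_{i,\mp p}\,x_{j,\pm p}$ has weight
\begin{equation}\label{eqweight}
2\big(p-1\mp(\rho_j-\rho_i)\big)^2+2(\rho_i+\rho_j)^2,
\end{equation}
so $m_{ij}$ is the only monomial of lowest weight in \eqref{eqfij}. By the criterion, $Z$ is reduced, of pure codimension $\sum_j(n+\chi_j)+|N(\lambda)|$ in $E^r$.

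The linearly independent tuples spanning an isotropic subspace form a smooth subvariety $I\subset E^r$ of codimension $\binom r2$. The variety of pairs $(U,v)\in G\times I$ with all $v_j\in U$ maps smoothly onto both $\Fl_r(U)$ and $I$, and the preimages of $Y^C_\lambda$ and $Z\cap I$ coincide. Since $\binom r2-|N(\lambda)|=|C(\lambda)|$, the lemma follows.
\end{proof}

\subsection{The reflection tower}\label{sectower}

\begin{defn}\label{deftower}
Starting from $W_0=G$ and $V_1=U$, define
\[
W_j:=\PP(V_j)\to W_{j-1},\qquad V_{j+1}:=V_j/L_j\oplus L_j^\vee ,
\]
where $L_j\subset V_j$ is the tautological line bundle of $W_j$. The \emph{reflection tower} is $\pi:W:=W_r\to G$. We set $\tau_j:=c_1(L_j^\vee)$.
\end{defn}

The tower contains the flag bundle. Suppose that $\Fl_{j-1}(U)\subset W_{j-1}$ and that $U/D_{j-1}$ is a subbundle of $V_j$ over it, as is the case for $j=1$. Then $\Fl_j(U)=\PP(U/D_{j-1})$ lies in $W_j$. Over it we have $L_j=D_j/D_{j-1}$ and $U/D_j\subset V_j/L_j\subset V_{j+1}$. Since $U/D_{j-1}$ has corank $j-1$ in $V_j$, we obtain a closed embedding $\Fl_r(U)\subset W$ over $G$, of codimension $\binom r2$.

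By Jouanolou's lemma \cite[Lemme 1.5]{Jou}, every quasi-projective variety carries a torsor under a vector bundle whose total space is affine. Let $h:\tW\to W$ be such a torsor. Then $h^*$ is an isomorphism on $\Omega^*$, and exact sequences of vector bundles on $\tW$ split.

Over $\tW$ we realise each $V_j$ as an isotropic subbundle of $E$, beginning with $V_1=U$. Given $L_j\subset V_j\subset E$, choose an isotropic line subbundle $L_j^*$ such that
\begin{equation}\label{eqcompl}
E=L_j^\perp\oplus L_j^* .
\end{equation}
Any complement of $L_j^\perp$ will do, as all lines are isotropic. The form identifies $L_j^*$ with $L_j^\vee$, so $V_j':=V_j\cap(L_j^*)^\perp$ is a complement of $L_j$ in $V_j$. Identifying $V_j/L_j$ with $V_j'$, we get
\begin{equation}\label{eqreflect}
V_j=V_j'\oplus L_j,\qquad V_{j+1}=V_j'\oplus L_j^*\subset E,\qquad V_{j+1}\cap L_j^\perp=V_j' .
\end{equation}
The subbundle $V_{j+1}$ is again isotropic. In particular, $L_1,\dots,L_r$ are now isotropic line subbundles of $E$.

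\begin{lem}\label{lemkey}
The subscheme of $\tW$ on which $L_1,\dots,L_r$ are pairwise orthogonal is $h^{-1}(\Fl_r(U))$. Over it, $D_j=L_1\oplus\dots\oplus L_j$ for all $j$.
\end{lem}
\begin{proof}
We argue over an arbitrary scheme $T\to\tW$, where \eqref{eqreflect} remains valid. Put $U_0=U$ and $U_j=U_{j-1}\cap V_j'$. The last identity in \eqref{eqreflect} gives inductively
\begin{equation}\label{eqUj}
U_j=V_{j+1}\cap L_1^\perp\cap\dots\cap L_j^\perp .
\end{equation}
We show by induction on $j$ that $L_1,\dots,L_j$ are pairwise orthogonal if and only if $T\to W_j$ factors through $\Fl_j(U)$, and that in this case
\[
D_j=L_1\oplus\dots\oplus L_j,\qquad U=D_j\oplus U_j,
\]
with the embedding $U/D_j\subset V_{j+1}$ given by $U/D_j\cong U_j$. For $j=0$ there is nothing to prove.

Assume the assertion for $j-1$, and let $T$ map to $\Fl_{j-1}(U)$. By \eqref{eqUj}, the line $L_j\subset V_j$ is orthogonal to $L_1,\dots,L_{j-1}$ exactly when it lies in $U_{j-1}\cong U/D_{j-1}$. This is the condition defining $\Fl_j(U)$. When it holds, $D_j=D_{j-1}\oplus L_j$, and intersecting $V_j=V_j'\oplus L_j$ with $U_{j-1}$ gives $U_{j-1}=U_j\oplus L_j$. Hence $U=D_j\oplus U_j$, and the identification $V_j/L_j\cong V_j'$ restricts to $U/D_j\cong U_j$.
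\end{proof}

\begin{prop}\label{propC}
The scheme $Y^C_\lambda$ is regularly embedded in $W$, and
\[
[Y^C_\lambda\to W]=\prod_{j=1}^re(E/F^{\chi_j};\tau_j)\prod_{(i,j)\in N(\lambda)}(\tau_j+_F\tau_i).
\]
\end{prop}
\begin{proof}
The bundles $F^{\chi_j}$ increase with $j$. By Lemma \ref{lemkey}, $h^{-1}(Y^C_\lambda)$ is therefore the subscheme on which the $L_j$ are pairwise orthogonal and $L_j\subset F^{\chi_j}$ for all $j$. If $(i,j)\in C(\lambda)$, then $F^{\chi_i}\perp F^{\chi_j}$ and the condition $L_i\perp L_j$ is redundant. So $h^{-1}(Y^C_\lambda)$ is defined by
\begin{equation}\label{eqconditions}
L_j\subset F^{\chi_j}\quad(1\le j\le r),\qquad L_i\perp L_j\quad\big((i,j)\in N(\lambda)\big).
\end{equation}
In other words, it is the zero scheme of a section of
\[
\bigoplus_{j}\big(L_j^\vee\otimes E/F^{\chi_j}\big)\ \oplus\bigoplus_{(i,j)\in N(\lambda)}\big(L_i^\vee\otimes L_j^\vee\big).
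\]
By Lemma \ref{lemdimC} its codimension is $\sum_j(n+\chi_j)-|C(\lambda)|+\binom r2$, which is the rank of this bundle. It is thus regularly embedded, and its class is the top Chern class. Both assertions descend to $W$, because $h$ is smooth and surjective and $h^*$ is injective.
\end{proof}

\subsection{Computing $\kappa^C_\lambda$}

Let $R=\Omega^*(G)$ and set
\[
K_j:=\frac{\omega(t_j)}{e(U;t_j)}\prod_{i<j}\frac{t_j-_Ft_i}{t_j+_Ft_i}\ \in R((t_j))[[t_1,\dots,t_{j-1}]].
\]

\begin{lem}\label{lempush}
For every $f\in R[[t_1,\dots,t_r]]$,
\[
\pi_*f(\tau_1,\dots,\tau_r)=[t_1^{-1}\cdots t_r^{-1}]\,fK_1\cdots K_r .
\]
\end{lem}
\begin{proof}
Definition \ref{deftower} gives $e(V_{j+1};t)=e(V_j;t)\,(t+_F\tau_j)/(t-_F\tau_j)$. Hence substituting the nilpotent classes $\tau_1,\dots,\tau_{r-1}$ for $t_1,\dots,t_{r-1}$ turns $K_r$ into $\omega(t_r)/e(V_r;t_r)$. By Lemma \ref{lemQ}, the pushforward of $f(\tau_1,\dots,\tau_r)$ to $W_{r-1}$ is $g(\tau_1,\dots,\tau_{r-1})$, where
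\[
g=[t_r^{-1}]\,fK_r\in R[[t_1,\dots,t_{r-1}]].
\]
Since $K_1,\dots,K_{r-1}$ do not involve $t_r$, we conclude by induction on $r$.
\end{proof}

By Definition \ref{defSegre}, the classes $\scC^{(\ell)}_m=\scS_m(U^\vee-(E/F^\ell)^\vee)$ satisfy
\begin{equation}\label{eqgenC}
\frac{\omega(t)\,e(E/F^\ell;t)}{e(U;t)}=t^{k+\ell}\sum_{m\in\ZZ}\scC^{(\ell)}_mt^{-m}.
\end{equation}

\begin{thm}\label{thmC}
With the coefficients $c^\lambda_s$ of \eqref{eqH}, one has in $\Omega^*(\SG^k(E))$
\[
\kappa^C_\lambda=\sum_{s\in\ZZ^r}c^\lambda_s\,\scC^{(\chi_1)}_{\lambda_1+s_1}\cdots\scC^{(\chi_r)}_{\lambda_r+s_r}.
\]
\end{thm}
\begin{proof}
Apply Lemma \ref{lempush} to Proposition \ref{propC}. The factors indexed by $N(\lambda)$ cancel, leaving
\[
\kappa^C_\lambda=[t_1^{-1}\cdots t_r^{-1}]\ \prod_{j=1}^r\frac{\omega(t_j)\,e(E/F^{\chi_j};t_j)}{e(U;t_j)}\cdot
\frac{\prod_{i<j}(t_j-_Ft_i)}{\prod_{(i,j)\in C(\lambda)}(t_j+_Ft_i)} .
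\]
We have $t_j-_Ft_i=t_j(1-t_i/t_j)P(t_j,t_i)$ and $t_j+_Ft_i=t_j(1-\bar t_i/t_j)P(t_j,\bar t_i)$, so the last fraction is $H_\lambda\prod_jt_j^{\,j-1-\gamma_j}$. By \eqref{eqgenC} and \eqref{eqlambda},
\[
\kappa^C_\lambda=[t_1^{-1}\cdots t_r^{-1}]\ H_\lambda\prod_{j=1}^r\Big(\sum_{m\in\ZZ}\scC^{(\chi_j)}_m\,t_j^{\lambda_j-1-m}\Big).
\]
This is the stated sum. It has finitely many nonzero terms, being a coefficient of a product of iterated Laurent series.
\end{proof}

\section{Odd orthogonal degeneracy loci}

In this section all cobordism groups are tensored with $\ZZ[1/2]$.

\subsection{Degeneracy loci}

Let $E\to X$ have rank $2n+1$ and carry a nondegenerate symmetric form with values in $\calO_X$. The reference flag is now
\[
0=F^n\subset\dots\subset F^0\subset(F^0)^\perp\subset F^{-1}\subset\dots\subset F^{-n}=E,
\]
with $\rk F^\ell=n-\ell$ for $\ell\ge0$ and $F^{-\ell}=(F^\ell)^\perp$ for $\ell\ge1$. Thus $E/F^\ell$ has rank $n+\ell$ if $\ell<0$, and rank $n+\ell+1$ if $\ell\ge0$. Put $G=\OG^k(E)$. As in Section \ref{secloci}, define $Y^B_\lambda\subset\Fl_r(U)$ by the conditions $D_j\subset F^{\chi_j}$, and set $\kappa^B_\lambda:=[Y^B_\lambda\to G]$.

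\begin{lem}\label{lemdimB}
The scheme $Y^B_\lambda$ is reduced, of pure codimension $\sum_j(n+\chi_j)-|C(\lambda)|$ in $\Fl_r(U)$.
\end{lem}
\begin{proof}
We follow the proof of Lemma \ref{lemdimC}. Locally on $X$, after rescaling the form by a unit, there is an adapted basis $b_{-n},\dots,b_0,\dots,b_n$ with $\langle b_p,b_q\rangle=\delta_{p,-q}$. Give the new variables $x_{j,0}$ a sufficiently large weight. The vectors $v_j$ must now be isotropic, so $Z$ has one further equation $\langle v_j,v_j\rangle=0$ for each $j$ with $\chi_j<0$. By \eqref{eqweight} its lowest weight part is $2m_{jj}=2x_{j,-1}x_{j,1}$, and the monomials $m_{ij}$ remain squarefree and pairwise coprime. So $Z$ is again a reduced complete intersection.

Compared with the symplectic case, each $j$ adds one to the codimension of $Z$ in $E^r$: through the new equation if $\chi_j<0$, and through the rank of $E/F^{\chi_j}$ otherwise. The codimension of $I$ also grows by $r$, so that of $Z\cap I$ in $I$ is unchanged.
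\end{proof}

\subsection{Quadric bundle}

Let $Q\subset\PP(E)$ be the smooth quadric bundle of isotropic lines and $\tau=c_1(\calO(1))$. For $-n\le\ell<n$, the subscheme $Q_\ell:=Q\cap\PP(F^\ell)$ is a quadric hypersurface in $\PP(F^\ell)$ if $\ell<0$, and is $\PP(F^\ell)$ if $\ell\ge0$. In both cases it is regularly embedded in $Q$, with codimension $n+\ell$.

Write $t+_Ft=tF^{(2)}(t)$. The series $F^{(2)}$ has constant term $2$ and so is invertible. The line bundle $M=(F^0)^\perp/F^0$ has trivial square, whence $c_1(M)F^{(2)}(c_1(M))=0$. It follows that $c_1(M)=0$ and $e(M;t)=t$. We may therefore define power series
\[
q_\ell(t):=\begin{cases}
e(E/F^\ell;t)&(\ell<0),\\[4pt]
\dfrac{e(E/F^\ell;t)}{tF^{(2)}(t)}=\dfrac{e(E/(F^0)^\perp;t)\,e(F^0/F^\ell;t)}{F^{(2)}(t)}&(\ell\ge0).
\end{cases}
\]

\begin{lem}\label{lemquadric}
For $-n\le\ell<n$ one has $[Q_\ell\to Q]=q_\ell(\tau)$.
\end{lem}
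\begin{proof}
If $\ell<0$, then $Q_\ell$ is the zero scheme of $\calO(-1)\to E/F^\ell$ and has the expected codimension. If $\ell\ge0$, the class of $Q_\ell$ in $Q_0=\PP(F^0)$ is $e(F^0/F^\ell;\tau)$. By the projection formula, it remains to treat $\ell=0$.

The scheme $\Delta=Q\cap\PP((F^0)^\perp)$ has reduction $Q_0$. Morphisms from smooth varieties to $\Delta$ factor through $Q_0$, so $1_\Delta$ is the pushforward of some $\alpha\in\Omega^*(Q_0)$. In $\PP((F^0)^\perp)$, the divisors $\Delta$ and $Q_0$ are cut out by sections of $\calO(2)$ and $\calO(1)\otimes M$. For the inclusion $\iota:Q_0\to\PP((F^0)^\perp)$ this gives
\[
\iota_*\alpha=\tau F^{(2)}(\tau)=\iota_*F^{(2)}(\tau).
\]
The map $\iota_*$ sends the $\Omega^*(X)$-basis $1,\dots,\tau^{n-1}$ to $\tau,\dots,\tau^n$, so it is injective by the projective bundle formula. Hence $\alpha=F^{(2)}(\tau)$. Finally, $\Delta\subset Q$ is the zero scheme of $\calO(-1)\to E/(F^0)^\perp$ and has codimension $n$. Therefore
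\[
e(E/(F^0)^\perp;\tau)=[\Delta\to Q]=F^{(2)}(\tau)\,[Q_0\to Q].\qedhere
\]
\end{proof}

\subsection{Computing $\kappa^B_\lambda$}

\begin{defn}\label{defB}
Following \cite{HM}, set $\scB^{(\ell)}_m:=\scS_m(U^\vee-(E/F^\ell)^\vee)$ for $\ell<0$. For $\ell\ge0$, define $\scB_m^{(\ell)}$ by
\[
\sum_{m\in\ZZ}\scB^{(\ell)}_mt^{-m}=\frac1{F^{(2)}(t)}\sum_{m\in\ZZ}\scS_m\big(U^\vee-(E/F^\ell)^\vee\big)\,t^{-m}.
\]
\end{defn}

Taking the rank of $E/F^\ell$ into account, we have in both cases
\begin{equation}\label{eqgenB}
\frac{\omega(t)\,q_\ell(t)}{e(U;t)}=t^{k+\ell}\sum_{m\in\ZZ}\scB^{(\ell)}_mt^{-m}.
\end{equation}

\begin{thm}\label{thmB}
The scheme $Y^B_\lambda$ is l.c.i.\ and, with the coefficients $c^\lambda_s$ of \eqref{eqH}, one has in $\Omega^*(\OG^k(E))[1/2]$
\[
\kappa^B_\lambda=\sum_{s\in\ZZ^r}c^\lambda_s\,\scB^{(\chi_1)}_{\lambda_1+s_1}\cdots\scB^{(\chi_r)}_{\lambda_r+s_r}.
\]
\end{thm}
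\begin{proof}
Form the reflection tower $W$ of $U$ and the torsor $h:\tW\to W$. In deriving \eqref{eqreflect} we used skewsymmetry only to find an isotropic complement in \eqref{eqcompl}. Such a complement exists here as well. Start with any complement of $L_j^\perp$, and take local generators $a$ of $L_j$ and $b$ of the complement with $\langle a,b\rangle=1$. Then $b-\frac12\langle b,b\rangle a$ spans an isotropic complement, which does not depend on the generators.

Lemma \ref{lemkey} therefore holds, and $h^{-1}(Y^B_\lambda)$ is again defined by \eqref{eqconditions}. Let $f_j:\tW\to Q$ classify the isotropic line $L_j\subset E$, so that $f_j^*\tau=\tau_j$. The condition $L_j\subset F^{\chi_j}$ defines $f_j^{-1}(Q_{\chi_j})$. The condition $L_i\perp L_j$ defines the preimage of the zero section under a section of $L_i^\vee\otimes L_j^\vee$. By Lemma \ref{lemdimB}, the intersection of these preimages has the expected codimension $\sum_j(n+\chi_j)+|N(\lambda)|$. Applying Lemmas \ref{lemproper} and \ref{lemquadric} and descending along $h$, we find that $Y^B_\lambda$ is regularly embedded in $W$ and
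\[
[Y^B_\lambda\to W]=\prod_{j=1}^rq_{\chi_j}(\tau_j)\prod_{(i,j)\in N(\lambda)}(\tau_j+_F\tau_i).
\]
Lemma \ref{lempush} does not involve the form, and its proof is unchanged when $2$ is inverted. The computation in the proof of Theorem \ref{thmC} now gives the result, with $q_{\chi_j}(t_j)$ in place of $e(E/F^{\chi_j};t_j)$ and \eqref{eqgenB} in place of \eqref{eqgenC}.
\end{proof}

\end{document}
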